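# Collapse thresholds for quenched two-dimensional solitons and vortices in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Gross–Pitaevskii equation, with a harmonic trap and a square optical lattice of strength $\varepsilon$, after a sudden switch from repulsion to attraction. Simulations by Chen, Kevrekidis and Malomed indicated that the lattice prevents collapse at norms above the Townes norm $N_T\approx5.85$. We prove this effect and show that it has no upper limit: over any fixed time interval, the collapse-free range of norms grows at least as $|\varepsilon|^{1/6}$, with no symmetry assumption. For inputs with the fourfold symmetry of the lattice, we obtain thresholds valid for all time. A singly charged vortex never collapses below $3.54N_T\approx20.7$, for any lattice strength. This follows from a new Gagliardo–Nirenberg inequality, proved by localization in the phase of the field. In deep lattices every norm below $4N_T$ is collapse-free, both for vortices and for ground states centered on a lattice maximum. Symmetric collapsing data exist at every norm above $4N_T$.

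## I. Introduction

Reversing the sign of the scattering length is a standard way to create bright solitons in Bose–Einstein condensates [1]. In two dimensions (2D), such quenches have produced Townes solitons [2] and, starting from a vortex, rings and necklaces [3]; see Ref. [4] for a review. Their main limitation is the collapse of the attractive condensate.

Chen, Kevrekidis and Malomed [5] simulated the quench in a harmonic trap combined with an optical lattice (OL), up to time $T=2000$. They found that the critical norm of the ground state increases with the OL strength. For a vortex of charge $S=1$ they obtained the critical norm $11.81$ at $\varepsilon=0$. At $|\varepsilon|=0.5$ they found two survival windows, $N\le8.04$ and $17.59\le N\le25.17$, with collapse in between.

The rigorous theory known to us does not capture these lattice effects. Weinstein's argument excludes collapse for $N<N_T$, independently of the potential [6,7], and no trap has an energy minimizer above $N_T$ [8]. For odd fields, splitting into positive and negative parts gives the elementary bound $2N_T$. Fibich and Gavish obtained the threshold $\approx4.12N_T$ for fields of the exact form $f(r)e^{i\theta}$ [9] (see also Ref. [10]), but any square OL destroys that form. Inui showed that finite symmetry groups raise the threshold of the mass-supercritical equation without a potential, in terms of symmetric minimization problems [11]. Long-time estimates for deep wells are known in one dimension [12].

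Here we prove the following results.

(i) For every norm and every time horizon, a sufficiently deep OL of either sign prevents collapse. The critical norm grows at least as $|\varepsilon|^{1/6}$, and the result tolerates asymmetric perturbations (Theorem 2).

(ii) For every $\varepsilon$, a fourfold-symmetric vortex with $N<3.54N_T$ never collapses (Theorem 3).

(iii) For every $N<4N_T$, a sufficiently deep OL prevents collapse forever. This holds for the ground state if $\varepsilon<0$, and for the vortex with either sign of $\varepsilon$ (Theorems 1 and 4).

Section II sets up the model and the basic estimates. Section III treats the ground state, Section IV arbitrary norms, and Section V vortices. Section VI lists what remains open.

## II. The model and analytical approach

The Gross–Pitaevskii equation is

$$iu_t+\tfrac12\Delta u+g|u|^2u-\left(\tfrac12\Omega^2r^2+W\right)u=0,\qquad W=2|\varepsilon|-\varepsilon(\cos2x+\cos2y),\tag{1}$$

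with $\Omega>0$. The constant $2|\varepsilon|$, absent in Ref. [5], only changes the overall phase. The quench takes $g=-1$ to $g=+1$ at $t=0$.

Put $\xi=(x,y)$ for $\varepsilon\ge0$, and $\xi=(x-\frac\pi2,y-\frac\pi2)$ for $\varepsilon<0$. Then

$$W=\tfrac12\omega^2(s_1^2+s_2^2),\qquad s_i=\sin\xi_i,\qquad \omega=2\sqrt{|\varepsilon|}.$$

The wells lie at $\xi\in\pi\mathbb Z^2$. A *cell* is a square of side $\pi$ centered on a well. We write

$$N=\int|u|^2,\quad K=\tfrac12\int|\nabla u|^2,\quad P=\int W|u|^2,\quad H=\tfrac12\Omega^2\!\int r^2|u|^2,\quad U=\tfrac12\int|u|^4.$$

The energy is $F=K+P+H+U$ before the quench and $E=K+P+H-U$ after it. Unlabeled norms are $L^2$ norms.

We use three standard facts. First, each $u_0\in\Sigma=\{u\in H^1:ru\in L^2\}$ generates a unique maximal solution in $C([0,T_*),\Sigma)$, which conserves $N$ and $E$. If $T_*<\infty$, then $K\to\infty$ [7, Sec. 9.2]. This is what we call collapse. Second, the sharp Gagliardo–Nirenberg inequality [6] reads

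$$U\le NK/N_T,\qquad N_T\approx5.850.\tag{2}$$

Third, real Lipschitz functions with $\sum_k\chi_k^2=1$ obey the localization formula [13]

$$\sum_kK(\chi_ku)=K(u)+\tfrac12\int\sum_k|\nabla\chi_k|^2|u|^2.\tag{3}$$

Let $R$ be the rotation by $\pi/2$. By uniqueness, the flow preserves the classes

$$\Sigma_S=\{u\in\Sigma:\ u\circ R=i^Su\},\qquad S=0,1.$$

The *input of charge $S$* is a minimizer of $F$ in $\Sigma_S$ at norm $N$. It exists because $\Sigma$ embeds compactly in $L^2\cap L^4$. For $S=0$ it is the repulsive ground state, and for $S=1$ it is the lowest stationary state with the symmetry of a centered vortex. Minimality is used only through the next lemma, so the results also cover any other symmetric state obeying its bounds.

**Lemma 1.** *Let $\omega\ge2$. Set $\gamma=\pi^2/3$ for $\varepsilon<0$ and $\gamma=5\pi^2/6$ for $\varepsilon>0$. For every integer $\ell\ge1$, both inputs satisfy*

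$$\frac FN\le\omega+\frac{N\omega}{8N_T\ell^2}+\gamma\Omega^2\ell^2.\tag{4}$$

*Consequently,*

$$F/N\le\omega+\tfrac32\Omega\sqrt{N\omega}+18\Omega^2.\tag{5}$$

*Proof.* Let $\Phi$ be the normalized function proportional to $(\cos\xi_1\cos\xi_2)^p$ on the cell at $\xi=0$ and zero elsewhere, with $p=\omega-1\ge1$. Direct integration and (2) give

$$K(\Phi)=\frac{p^2}{2p-1}\le\frac\omega2,\qquad P(\Phi)=\frac{\omega^2}{2(p+1)}=\frac\omega2,\qquad U(\Phi)\le\frac{\omega}{2N_T}.$$

For $\varepsilon<0$, take the centered block of $2\ell\times2\ell$ cells. For $\varepsilon>0$, take the centered block of $(2\ell+1)^2$ cells and remove the central one. Share the norm equally among translates of $\Phi$ in these cells, with phases $e^{iS\theta_j}$, where $\theta_j$ is the polar angle of the well.

This trial state lies in $\Sigma_S$ and occupies at least $4\ell^2$ cells. Since $\Phi$ is even and decreases away from the well in each variable, the mean of $r^2$ is at most its uniform average over these cells. That average is at most $2\gamma\ell^2$, which proves (4). For (5), take $\ell=\lceil\ell_0\rceil$ with $\ell_0^2=\sqrt{N\omega}/(20\Omega)$, and use $\ell^2\le2\ell_0^2+2$ and $\gamma<9$. ∎

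We also need the energy above the zero-point motion in the wells. With $A_i=\omega\sin\xi_i\cos\xi_i$, define

$$D(u)=\tfrac12\sum_{i=1}^2\left(\|(\partial_i+A_i)u\|^2+\|(\omega s_i^2-1)u\|^2\right)\ge0.$$

Since $A_i^2-\partial_iA_i+(\omega s_i^2-1)^2=\omega^2s_i^2-\omega+1$, integration by parts gives

$$K+P=(\omega-1)N+D.\tag{6}$$

Applying this with $\omega/\sqrt\kappa$ in place of $\omega$ yields

$$\kappa K+P\ge(\sqrt\kappa\,\omega-1)N,\qquad0<\kappa\le1.\tag{7}$$

## III. Ground-state dynamics after the quench

A fourfold-symmetric field with $N<4N_T$ can gather the Townes norm at a point only if that point is the origin. For $\varepsilon<0$ the origin is an OL maximum, and we show that the field lacks the energy to gather there.

Let $\chi_1,\dots,\chi_4$ be the functions $\cos x\cos y$, $\sin x\cos y$, $\cos x\sin y$ and $\sin x\sin y$. The zero lines of each $\chi_k$ divide the plane into squares. Let $m_k$ be the largest value of $\int\chi_k^2|u|^2$ over one such square.

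**Lemma 2.** *For every $u\in H^1$,*

$$U\le N_T^{-1}(m_1+m_2+m_3+m_4)(K+N).$$

*Proof.* Apply (2) to $\chi_ku$ on each square and sum. This gives $U(\chi_ku)\le m_kK(\chi_ku)/N_T$. Since $|u|^2=\sum_k|\chi_ku|^2$, the triangle inequality in $L^2$ gives $U^{1/2}\le\sum_kU(\chi_ku)^{1/2}$. By (3), $\sum_kK(\chi_ku)=K+N$. The Cauchy–Schwarz inequality completes the proof. ∎

**Theorem 1.** *Let $\varepsilon<0$, $u_0\in\Sigma_0\cup\Sigma_1$, and $P_*=\omega^2(4N_T-N)/3$. If $P(u_0)<P_*$ and $E+N<P_*$, then $T_*=\infty$ and $K+N\le\frac43\omega^2N_T$ at all times.*

*In particular, for $\varepsilon\le-1$, neither input ever collapses if*

$$N<N_*(\varepsilon)=\frac{4N_T}{1+3\omega^{-2}\left(1+\frac98\omega+\frac43\pi^2\Omega^2\right)}.\tag{8}$$

*This bound tends to $4N_T$ as $\varepsilon\to-\infty$.*

*Proof.* Each square of $\chi_4$ lies in a quadrant, and each square of $\chi_2$ or $\chi_3$ lies in a coordinate half-plane. The symmetry of $|u|^2$ therefore gives $m_4\le\frac14N(\chi_4u)$ and $m_k\le\frac12N(\chi_ku)$ for $k=2,3$. Hence

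$$\sum_km_k\le\tfrac14\int(1+\cos^2x)(1+\cos^2y)|u|^2\le\tfrac14\left(N+3P/\omega^2\right),$$

where we used $2\cos^2x\cos^2y\le\cos^2x+\cos^2y=2W/\omega^2$. Lemma 2 now implies

$$E+N\ge P+\frac{3(P_*-P)}{4\omega^2N_T}(K+N).\tag{9}$$

If $P$ ever reached $P_*$, this would give $E+N\ge P_*$. So $P<P_*$ throughout, by continuity. The bound on $K+N$ follows from (9), because $E+N-P<P_*-P$.

For the inputs it suffices that $F+N<P_*$. This follows from (8) and from (4) with $\ell=2$. ∎

For $\Omega=0.1$, the value used in Ref. [5], Eq. (8) gives the following norms, rounded down.

| $\varepsilon$ | $-1$ | $-4$ | $-9$ | $-25$ | $-100$ | $\to-\infty$ |
|---|---|---|---|---|---|---|
| $N_*$ | 6.6 | 11.3 | 14.1 | 17.0 | 19.8 | 23.4 |

The ground state also gains in somewhat weaker lattices. A trial density proportional to $e^{-r^2/w^2}$ gives

$$\frac FN\le\frac1{2w^2}+2|\varepsilon|(1+e^{-w^2})+\frac{\Omega^2w^2}2+\frac N{4\pi w^2}.$$

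For $\varepsilon=-0.9$, $\Omega=0.1$, $w^2=14$ and $N\le6.7$, the right side is below $1.95$. Then $F+N<P_*$, so these ground states never collapse.

## IV. Survival at arbitrarily large norms

In a deep OL, the initial repulsion spreads the norm over many wells. Collapse then requires transport across the barriers, and $D$ limits the rate of this transport. No symmetry is used in this section.

**Theorem 2.** *Let $\omega\ge8$, with either sign of $\varepsilon$. For any nonzero $u_0\in\Sigma$, define $\delta>0$ by*

$$\omega\delta^2=F(u_0)-(\omega-1)N.$$

*If $\delta\le1/80$, then $T_*>1/(224\,\delta)$.*

*Proof.* Let $\zeta(t)$ equal $1$ for $|t|\le\pi/4$, equal $\cos(|t|-\pi/4)$ for $\pi/4\le|t|\le3\pi/4$, and vanish elsewhere. For $j\in\mathbb Z^2$, put $\zeta_j=\zeta(\xi_1-\pi j_1)\zeta(\xi_2-\pi j_2)$. With the barrier regions $B_i=\{s_i^2\ge\frac12\}$, we have

$$\sum_j\zeta_j^2=1,\qquad\sum_j|\partial_i\zeta_j|^2=\mathbf 1_{B_i},\qquad\sum_j|\partial_i(\zeta_j^2)|\le2\cdot\mathbf 1_{B_i}.$$

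On $B_i$ we have $\omega s_i^2-1\ge3\omega/8\ge3$. Set

$$v_j=\zeta_ju,\qquad n_j=N(v_j),\qquad D_j=D(v_j),\qquad Y=\Big(\sum_jn_j^2\Big)^{1/2}.$$

Equations (3) and (6) imply

$$K(v_j)+P(v_j)\le\omega n_j+D_j,\qquad\sum_jD_j\le2D.\tag{10}$$

*Step 1: the initial well populations.* By (6), $D+H+U=\omega\delta^2$ at $t=0$. Consider the part of the support of $\zeta_j$ where $W<2\omega$. There $s_1^2+s_2^2<4/\omega\le\frac12$, so $|\xi_i-\pi j_i|<\pi/4$. Since $t^2\le\frac{\pi^2}8\sin^2t$ for $|t|\le\pi/4$, this set has area at most $\pi^3/(2\omega)<16/\omega$.

The integral of $|v_j|^2$ over this set is thus at most $4\omega^{-1/2}\|v_j\|_4^2$. Over its complement, the integral is at most $P(v_j)/(2\omega)\le n_j/2+D_j/(2\omega)$. Therefore

$$n_j\le8\omega^{-1/2}\|v_j\|_4^2+D_j/\omega.$$

Using $\sum_j\|v_j\|_4^4\le2U$ and (10), we get $Y(0)\le8\sqrt2\,\delta+2\delta^2\le12\delta$.

*Step 2: the excess energy.* At most four of the $v_j$ overlap at any point. By (2), (10) and $n_j\le Y$,

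$$U\le4\sum_jU(v_j)\le\frac4{N_T}\sum_jn_jK(v_j)\le\tfrac34\left(\omega Y^2+2YD\right).$$

Conservation of $E$, with $E\le F(u_0)$, gives $D\le\omega\delta^2+U$. As long as $Y\le\frac13$, it follows that

$$D\le2\omega\delta^2+\tfrac32\omega Y^2.\tag{11}$$

*Step 3: the current across the barriers.* Because $A_i$ is real, the continuity equation gives

$$\dot n_j=\sum_i\int\partial_i(\zeta_j^2)\,\mathrm{Im}\left[\bar u(\partial_i+A_i)u\right].$$

Consequently,

$$\sum_j|\dot n_j|\le\frac{16}{3\omega}\sum_i\|(\omega s_i^2-1)u\|\,\|(\partial_i+A_i)u\|\le\frac{16D}{3\omega}.$$

Let $Z=Y+2\delta$. While $Y\le\frac13$, Step 1 and (11) yield

$$Z(t)\le14\delta+8\int_0^tZ^2\,dt',\qquad\text{hence}\qquad Z(t)\le\frac{14\delta}{1-112\,\delta t}.$$

For $t\le1/(224\delta)$ this gives $Y\le26\delta<\frac13$. By continuity, the condition $Y\le\frac13$ persists on this interval as long as the solution exists. Equations (11) and (6) then bound $K$, so the solution extends beyond the interval. ∎

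**Corollary.** *There is an absolute constant $c>0$ such that the following hold for both inputs and both signs of $\varepsilon$.*

*(a) For fixed $N$ and $\Omega$, and all sufficiently large $|\varepsilon|$,*

$$T_*\ge c\,\Omega^{-1/2}N^{-3/4}|\varepsilon|^{1/8}.$$

*(b) For fixed $T\ge1$ and $\Omega$, and all sufficiently large $|\varepsilon|$, there is no collapse up to time $T$ whenever*

$$N\le c\,(\Omega T^2)^{-2/3}|\varepsilon|^{1/6}.$$

*Proof.* By (5),

$$\delta^2\le\tfrac32\Omega N^{3/2}\omega^{-1/2}+(1+18\Omega^2)N/\omega.$$

For fixed $N$ the first term dominates as $\omega\to\infty$, which gives (a). In case (b), the first term is at most $\frac32c^{3/2}T^{-2}$ and the second tends to zero. Thus $\delta\le1/(224T)$ if $c$ is small and $|\varepsilon|$ is large. ∎

These conclusions survive, with a smaller $c$, any perturbation of the input that increases $\delta$ by a bounded factor. The perturbation need not be symmetric.

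## V. Vortex dynamics after the quench

### A. Arbitrary lattice strength

For a real field, applying (2) separately to the positive and negative parts separates the phases $0$ and $\pi$. A vortex takes all phases, so we use smooth windows in the phase instead. For a stationary field, conservation of the current makes suitable windows cost no energy.

**Theorem 3.** *Every $u\in H^1$ with $u\circ R=iu$ satisfies*

$$U\le\frac{NK}{3.54\,N_T}.\tag{12}$$

*Hence, for every $\varepsilon$, each $u_0\in\Sigma_1$ with $N<3.54N_T$ has $T_*=\infty$, with $K$ bounded uniformly in time.*

*Proof.* The second claim follows from the first, since $E\ge[1-N/(3.54N_T)]K$.

*Step 1: reduction to a stationary field.* On a disk centered at the origin, minimize

$$J(f)=\frac{(\|\nabla f\|^2+\|f\|^2)^2}{\int|f|^4}$$

over nonzero $f\in H_0^1$ with $f\circ R=if$. A minimizer exists by Rellich's theorem. A suitable multiple of it solves

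$$-\Delta f+f=|f|^2f.\tag{13}$$

This equation holds against all test functions in $H^1_0$, because both sides have the symmetry of $f$. The minimum equals $m=\int|f|^4$.

It suffices to prove $m\ge4\cdot3.54N_T$ for every disk. Indeed, the minimum of $J$ over dilations of a compactly supported $u$ is $4NK/U$, and (12) then follows by density.

*Step 2: localization in the phase.* Write $f=\rho e^{i\varphi}$ where $f\ne0$. Let $h$ and $k$ be smooth, real, $2\pi$-periodic functions. The maps $z\mapsto|z|h(\arg z)$ and $z\mapsto zk(\arg z)$ are Lipschitz, vanish at zero, and are smooth elsewhere. Their compositions with $f$ therefore lie in $H_0^1$, with zero gradient almost everywhere on $\{f=0\}$.

Test (13) with $ik(\varphi)f$ and take the real part. This gives

$$\int k'(\varphi)\rho^2|\nabla\varphi|^2=0.$$

Every smooth periodic function of mean zero is such a $k'$. Thus, for any smooth periodic $q$ with mean $\langle q\rangle$,

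$$\int q(\varphi)\rho^2|\nabla\varphi|^2=\langle q\rangle\int\rho^2|\nabla\varphi|^2.\tag{14}$$

Next, test (13) with $h(\varphi)^2f$. In terms of $v=\rho h(\varphi)$, the real part of the result is

$$\|\nabla v\|^2+\|v\|^2=\int h^2\rho^4+\int(h'^2-h^2)\rho^2|\nabla\varphi|^2.$$

If $\langle h'^2\rangle\le\langle h^2\rangle$, the last integral is nonpositive by (14). On the other hand, (2) gives $(\|\nabla v\|^2+\|v\|^2)^2\ge4N_T\int v^4$.

Let $\nu$ be the distribution of $\varphi$ on the circle under the probability measure $\rho^4\,dx\,dy/m$. We have shown that

$$m\Big(\int h^2\,d\nu\Big)^2\ge4N_T\int h^4\,d\nu\qquad\text{whenever }\langle h'^2\rangle\le\langle h^2\rangle.\tag{15}$$

Because $f\circ R=if$, the measure $\nu$ is invariant under $\varphi\mapsto\varphi+\pi/2$.

*Step 3: Gaussian windows.* Let $G(t)=e^{-t^2}$, for which $\int_{\mathbb R}G'^2=\int_{\mathbb R}G^2$. For real $\beta$, define $h>0$ by

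$$h(\varphi)^2=\sum_{n\in\mathbb Z}G(\varphi-\beta+2\pi n)^2.$$

The Cauchy–Schwarz inequality gives $h'^2\le\sum_nG'^2$, so (15) applies. Also $h^4\ge\sum_nG^4$.

The only nonzero Fourier coefficients of $\nu$ are among $z_l=\int e^{-4il\varphi}d\nu$, where $z_0=1$ and $|z_l|\le1$. Poisson summation gives

$$\int h^2d\nu=\frac{b(\beta)}{\sqrt{8\pi}},\qquad\int h^4d\nu\ge\frac{a(\beta)}{4\sqrt\pi},$$

with the real functions

$$a(\beta)=\sum_{l\in\mathbb Z}e^{-l^2}z_le^{4il\beta},\qquad b(\beta)=\sum_{l\in\mathbb Z}e^{-2l^2}z_le^{4il\beta}.$$

Thus (15) implies

$$m\,b(\beta)^2\ge8\sqrt\pi\,N_T\,a(\beta)\qquad\text{for all }\beta.\tag{16}$$

*Step 4: averaging.* Shift $\beta$ so that $z_1=z\in[0,1]$, and average (16) with the nonnegative weight $1+\cos4\beta$. The weighted mean of $a$ is $1+e^{-1}z$.

Write $b=1+2e^{-2}z\cos4\beta+\tilde b$. The remainder $\tilde b$ contains only the terms with $|l|\ge2$, and $|\tilde b|<10^{-3}$. Orthogonality gives

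$$\langle(1+\cos4\beta)b^2\rangle\le1+2e^{-2}z+2e^{-4}z^2+2e^{-10}z+10^{-6}.$$

Since $2e^{-2}+2e^{-4}+2e^{-10}<0.31<e^{-1}$, the right side is at most $(1+10^{-6})(1+e^{-1}z)$. Therefore

$$m\ge4N_T\,\frac{2\sqrt\pi}{1+10^{-6}}>4\cdot3.54\,N_T.\qquad∎$$

The range $N<20.7$ contains the numerical threshold $11.81$ of Ref. [5] and the whole interval $8.04<N<17.59$ in which collapse was reported. No exactly symmetric vortex collapses there. The reported events must therefore reflect a loss of symmetry, or a high but finite peak recorded as collapse. The first explanation agrees with the known splitting of vortices into two fragments [14,15], and with the closeness of $11.81$ to $2N_T\approx11.70$.

### B. Deep lattices

For $\varepsilon<0$, Theorem 1 already covers the vortex. For $\varepsilon>0$ the origin is a well. In that case the barrier comes from the extra oscillator quantum that an odd field needs in the central well.

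**Theorem 4.** *Fix $\Omega$ and $N<4N_T$. For all sufficiently large $\varepsilon>0$, the input of charge $1$ has $T_*=\infty$, with $K$ bounded uniformly in time.*

*Proof.* Constants $C$ may depend on $N$ and $\Omega$, but not on $\omega$ or $t$. By (5),

$$E\le F(u_0)\le\omega N+C\sqrt\omega.\tag{17}$$

Let $\alpha(r)$ increase smoothly from $0$ for $r\le\frac1{12}$ to $\pi/2$ for $r\ge\frac16$. Put $v_0=u\cos\alpha$, $v_1=u\sin\alpha$ and $n_k=N(v_k)$. Both pieces lie in $\Sigma_1$, and (3) gives $K\le K(v_0)+K(v_1)\le K+C$.

On the support of $v_0$ we have $W\ge0.99\,\omega^2r^2/2$. Since $v_0$ is odd, the lowest odd level of the 2D oscillator gives

$$\kappa K(v_0)+P(v_0)\ge2\sqrt{0.99\,\kappa}\;\omega n_0,\qquad\kappa>0.\tag{18}$$

We claim that, for large $\omega$, the solution never leaves the region

$$n_0<2N_T,\qquad P<2\omega N.\tag{19}$$

It starts there. The bound on $P$ follows from (17). Equations (7) and (18) with $\kappa=1$ give $F(u_0)\ge\omega(N+0.98\,n_0)-C$, so initially $n_0\le C\omega^{-1/2}$.

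Now suppose that $u$ lies in the closure of (19). On the central cell outside the disk $r<\frac1{24}$ we have $W\ge\omega^2/C$, so this set carries a norm of at most $C/\omega$. We estimate the three terms in

$$U=U(v_0)+U(v_1)+\int\cos^2\!\alpha\,\sin^2\!\alpha\,|u|^4.$$

- By (12), $U(v_0)\le n_0K(v_0)/(3.54N_T)$.
- Apply Lemma 2 to $v_1$. The squares of $\chi_1$ are the cells. Each noncentral cell carries at most $n_1/4$ by symmetry, and the central one carries at most $C/\omega$. Moreover, $m_2+m_3+m_4\le2P/\omega^2\le C/\omega$. Hence $U(v_1)\le[n_1/(4N_T)+C/\omega]K(v_1)+C$.
- Multiply $u$ by a cutoff equal to $1$ for $\frac1{12}\le r\le\frac16$ and supported in $\frac1{24}\le r\le\frac13$. Applying (2) to the product bounds the last term by $C(K+N)/\omega$.

Together these estimates give

$$E\ge\sum_{k=0,1}\left[\kappa_kK(v_k)+P(v_k)\right]-C,\tag{20}$$

where

$$\kappa_0=1-\frac{n_0}{3.54N_T}-\frac C\omega,\qquad\kappa_1=1-\frac{n_1}{4N_T}-\frac C\omega.$$

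For large $\omega$ we have $\kappa_0\ge0.434$, and $\kappa_1$ is bounded below by a positive constant. Thus (17) and (20) bound $K$ and give $P\le\omega N+C\sqrt\omega<2\omega N$.

The solution could therefore leave (19) only through $n_0=2N_T$. There $n_1=N-2N_T<2N_T$, so $\kappa_1\ge\frac12$ for large $\omega$. Inserting (7) and (18) into (20) gives

$$E\ge\omega(1.31\,n_0+0.70\,n_1)-C\ge\omega(N+0.02N_T)-C.$$

For large $\omega$ this contradicts (17). Hence (19), and with it the bound on $K$, holds for all time. ∎

### C. The factor four

The proofs of Theorems 1 and 4 need only symmetry and upper bounds on $E$, on $P$ and on the norm near the origin. Under such hypotheses, $4N_T$ is optimal.

**Proposition.** *For every $N>4N_T$, every $\varepsilon$ and $S=0,1$, there are collapsing data in $\Sigma_S$ of norm $N$. They can be chosen to vanish for $r\le1$, with $E<0$ and $P$ arbitrarily small.*

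*Proof.* Since (2) is sharp, there is $\psi\in C_c^\infty$ with $N(\psi)=N/4$ and $K(\psi)<U(\psi)$. Center $\lambda\psi(\lambda\,\cdot)$ at a well other than the origin, and add its three rotated copies with phases $i^{Sk}$, $k=1,2,3$. As $\lambda\to\infty$, the supports become disjoint and avoid $r\le1$, while $P\to0$ and $E\to-\infty$.

We use Glassey's virial argument [16], which was applied to periodic potentials in Ref. [17]. For $I=\int r^2|u|^2$,

$$\ddot I=4E-4\Omega^2I-4P-2\int(\mathbf x\cdot\nabla W)|u|^2\le4E+\frac{N\|\nabla W\|_\infty^2}{4\Omega^2}.$$

For large $\lambda$ the right side is a negative constant. Since $I\ge0$, this forces $T_*<\infty$. ∎

In particular, for every lattice strength, the infimum of the collapsing norms in $\Sigma_1$ lies between $3.54N_T$ and $4N_T$.

## VI. Conclusions and open problems

We have proved that an OL enlarges the collapse-free range of the 2D quench. Over a finite horizon the enlargement is unbounded and requires no symmetry. Over infinite time, fourfold symmetry protects a vortex up to $3.54N_T$ in any square lattice. In the deep-lattice limit it protects vortices, and ground states centered on a maximum, up to $4N_T$.

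The results have three limitations. They exclude collapse but do not assert stability of the shape. The infinite-time statements need exact symmetry. The constants in Theorem 2 are not optimized, so that theorem applies only to very deep lattices.

It remains open whether $3.54$ can be replaced by $4$ in (12), and whether the quench inputs themselves eventually collapse just above $4N_T$. We also do not expect the exponent $1/6$ to be optimal. A heuristic Thomas–Fermi estimate suggests that the most populated well reaches the Townes norm only at $N\sim|\varepsilon|^{1/2}/\Omega^2$.
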